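\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Uw}{\mathcal{U}^w}
\newcommand{\Du}{\mathcal{D}^{\mathrm{ult}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ugw}[1]{u_{\mathrm{GW},#1}}
\newcommand{\usturm}[1]{u_{\mathrm{GW},#1}^{\mathrm{sturm}}}
\newcommand{\unest}[1]{u_{#1}^{\mathrm{nest}}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
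\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\cut}{cut}

\begin{document}

\title{The complexity of the ultrametric Gromov-Wasserstein distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\'emoli, Munk, Wan and Weitkamp introduced two metrics of order $p$ on the collection of compact ultrametric measure spaces, $\usturm{p}$ and $\ugw{p}$. They computed both in polynomial time for $p=\infty$ and suspected that both are NP-hard for finite $p$. We settle the complexity of the two metrics for every finite $p$. Sturm's version $\usturm{p}$ satisfies an exact recursion over pairs of balls and can be computed in cubic time. The metric $\ugw{p}$ agrees up to the factor $(5/2)^{1/p}$ with a new metric that can also be computed in cubic time, whereas approximating it within $c^{1/p}$ is NP-hard for an absolute constant $c>1$. Unless $\mathrm{P}=\mathrm{NP}$, the best approximation ratio for $\ugw{p}$ is therefore $1+\Theta(1/p)$. Finally, we sharpen the known comparison between the two metrics to an inequality with optimal exponent and optimal constant.
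\end{abstract}

\maketitle

\section{Introduction}

Hierarchical data, such as the output of a clustering method or a phylogenetic tree, are commonly encoded as ultrametric spaces \cite{CM10}. If the points carry weights, one obtains an \emph{ultrametric measure space} $\X=(X,u_X,\mu_X)$. This is a compact metric space satisfying $u_X(x,x'')\le\max(u_X(x,x'),u_X(x',x''))$, together with a fully supported Borel probability measure. We write $\Uw$ for the collection of these spaces up to measure preserving isometry, which is denoted by $\cong_w$.

General metric measure spaces can be compared by means of Sturm's distance \cite{Stu06} or M\'emoli's Gromov-Wasserstein distance $d_{\mathrm{GW},p}$ \cite{Mem11}. M\'emoli, Munk, Wan and Weitkamp \cite{MMWW} adapted both constructions to $\Uw$. Let $\mathcal{C}(\mu_X,\mu_Y)$ be the set of couplings of $\mu_X$ and $\mu_Y$, and let $\Du(X,Y)$ be the set of pseudo-ultrametrics on $X\sqcup Y$ that extend $u_X$ and $u_Y$. For $1\le p<\infty$, \emph{Sturm's ultrametric Gromov-Wasserstein distance} is
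\begin{equation}\label{eq:sturm}
\usturm{p}(\X,\Y)=\inf_{u\in\Du(X,Y)}\ \inf_{\mu\in\mathcal{C}(\mu_X,\mu_Y)}\Big(\int_{X\times Y}u^p\,d\mu\Big)^{1/p}.
\end{equation}
Put $\Lambda_\infty(a,b)=\max(a,b)$ if $a\ne b$, and $\Lambda_\infty(a,a)=0$. The \emph{ultrametric Gromov-Wasserstein distance} is
\begin{equation}\label{eq:ugw}
\ugw{p}(\X,\Y)=\inf_{\mu\in\mathcal{C}(\mu_X,\mu_Y)}\Big(\iint\Lambda_\infty\big(u_X(x,x'),u_Y(y,y')\big)^p\,d\mu(x,y)\,d\mu(x',y')\Big)^{1/p}.
\end{equation}
For $p=\infty$ the integrals are replaced by suprema over the supports.

The central result of \cite{MMWW} is the structural theorem
\begin{equation}\label{eq:infty}
\usturm{\infty}(\X,\Y)=\ugw{\infty}(\X,\Y)=\min\{t\ge0\mid \X_t\cong_w\Y_t\},
\end{equation}
where $\X_t$ arises from $\X$ by collapsing the closed balls of radius $t$. It gives a polynomial time algorithm for $p=\infty$. However, the value in \eqref{eq:infty} is just the larger diameter whenever the two diameters differ, so finite $p$ is the case of practical interest. There, \cite{MMWW} offers an exhaustive search for $\usturm{p}$, and a local descent method and lower bounds for $\ugw{p}$, without approximation guarantees. Its concluding section voices the suspicion that both distances are NP-hard to compute. We show that one of them is computable in polynomial time, that the other is NP-hard, and we determine up to a constant in the exponent how well the latter can be approximated.

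\subsection{The proposed approach}

Let $h$ be the larger of the two diameters. Each space splits into finitely many open balls of radius $h$, which we call blocks. Any $u\in\Du(X,Y)$ brings a block of $X$ closer than $h$ to at most one block of $Y$, and vice versa. Hence \eqref{eq:sturm} amounts to an assignment problem whose costs are smaller problems of the same kind.

This reasoning fails for \eqref{eq:ugw}, because it can pay to split a block among several partners. Nor can $\usturm{p}$ serve as an approximation, since the two metrics are not bi-Lipschitz equivalent \cite[Sec.~3.3]{MMWW}. We therefore build a third distance $\unest{p}$, which forbids splitting and renormalizes the blocks in every step. The main difficulty is to prevent the resulting losses from multiplying along the dendrogram. We prove that $\unest{p}$ is itself a metric and that it is stable under changes of the measure, with a constant independent of the depth. This allows us to charge each loss to the level at which it occurs.

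\subsection{Overview of our results}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$ and let $\X,\Y\in\Uw$ have $m$ and $n$ points, respectively. Suppose they are given as dendrograms, with the masses of the points and the $p$-th powers of the heights.
\begin{enumerate}
\item The number $\usturm{p}(\X,\Y)^p$ can be computed exactly with $O(mn\min(m,n))$ arithmetic operations.
\item With $O(mn\min(m,n))$ arithmetic operations one can compute $\unest{p}(\X,\Y)^p$, and
\[\ugw{p}(\X,\Y)\le\unest{p}(\X,\Y)\le(5/2)^{1/p}\,\ugw{p}(\X,\Y).\]
\item There is an absolute constant $c>1$ such that, for every fixed rational $p\ge 1$, it is NP-hard to approximate $\ugw{p}$ within the factor $c^{1/p}$.
\end{enumerate}
\end{theorem}

\textbf{Section \ref{sec:prelim}.} We fix notation and list the facts from \cite{MMWW} that we use.

\textbf{Section \ref{sec:structure}.} We derive counterparts of \eqref{eq:infty} for finite $p$, valid for all compact spaces: an exact recursion for $\usturm{p}$ (Theorem \ref{thm:sturm}) and the bi-Lipschitz equivalence of $\ugw{p}$ and $\unest{p}$ (Theorem \ref{thm:nest}). We also prove a sharp upper bound for $\usturm{p}$ in terms of $\ugw{p}$ (Theorem \ref{thm:compare}).

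\textbf{Section \ref{sec:comp}.} We turn the recursions into algorithms and state the hardness result, which holds already for uniform measures and dendrograms of depth three. Together they show that the optimal approximation ratio for $\ugw{p}$ is $1+\Theta(1/p)$, unless $\mathrm{P}=\mathrm{NP}$.

The longer proofs are collected in Appendices \ref{app:structure} and \ref{app:comp}.

\subsection{Related work}

\subsubsection*{Gromov-type distances: the complexity perspective}
The Gromov-Hausdorff distance is NP-hard to approximate within a factor below $3$ on tree metrics \cite{AFNSW,Sch17}, while its ultrametric version \cite{Zar05} is computable in polynomial time \cite{MSW}. Breitung, Gervens and P\"orzgen \cite{BGP} recently proved that $d_{\mathrm{GW},p}$ is NP-hard on graph metrics; see also Soh \cite{Soh}. These reductions concern a different cost function and do not address $\ugw{p}$. Conversely, our hardness result does not answer the question in \cite{BGP} on the inapproximability of $d_{\mathrm{GW},p}$. Recent applied work \cite{CSA} still treats $\ugw{p}$, $p<\infty$, as a general quadratic program. We are not aware of an earlier polynomial time algorithm for $\usturm{p}$, or of an earlier approximation guarantee or hardness proof for $\ugw{p}$, at any finite $p$.

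\subsubsection*{Comparing trees: the algorithmic perspective}
Solving an assignment problem for each pair of vertices is a classical technique. It underlies Matula's subtree isomorphism algorithm \cite{Mat78} and Zhang's constrained edit distance \cite{Zha96}. The recursion over renormalized subtrees resembles the nested distance of Pflug and Pichler \cite{PP12}, from which we borrow the name, although that distance uses couplings and linear weights where we use matchings and squared weights. Our recursion for $\usturm{p}$ builds on the description of $\usturm{p}$ by partial isometries in \cite[Sec.~3.1]{MMWW} and is in the spirit of Kloeckner's formula for the Wasserstein distance on an ultrametric space \cite{Klo15}. On a single level of the dendrogram, the cost in \eqref{eq:ugw} is Mirkin's distance between partitions, which Meil\u{a} \cite{Mei12} compared with matching based distances. Finally, our reduction uses an idea from the MAX SNP-hardness proofs for unordered trees by Zhang and Jiang \cite{ZJ94}: a subtree is either kept intact or dissolved in order to match its labeled parts.

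\section{Preliminaries}\label{sec:prelim}

\subsection{Balls, blocks and quotients}
Let $\X\in\Uw$. A \emph{ball} is a set $[x]_t=\{x'\mid u_X(x,x')\le t\}$ with $t\ge0$. Any two balls are nested or disjoint. If $X$ is finite, the balls are the vertices of its dendrogram, and the height of a vertex is its diameter.

Let $A$ be a ball and let $h>0$ satisfy $h\ge\diam A$. The \emph{$h$-blocks} of $A$ are the classes of the equivalence relation $u_X(x,x')<h$ on $A$. By compactness there are finitely many, and each is a ball of diameter less than $h$. Points in different $h$-blocks are at distance exactly $h$. There is a single block if $h>\diam A$, and there are at least two if $h=\diam A$. For a ball $A$ of positive measure, $\A$ denotes the space $A$ with the normalized measure $\mu_A=\mu_X|_A/\mu_X(A)$.

Given blocks $A_1,\dots,A_k$ and $B_1,\dots,B_l$, a \emph{matching} is a possibly empty set $\pi$ of pairs $(i,j)$ in which no $i$ and no $j$ occurs twice.

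For $t>0$, the \emph{weighted quotient} $\X_t$ is the finite space $X_t=\{[x]_t\mid x\in X\}$, with the distances between distinct balls and the masses inherited from $\X$. We write $\hat\Delta_n(a)$ for the uniformly weighted $n$-point space with all nonzero distances equal to $a$.

\subsection{The two distances}
We use the following results of \cite[Sec.~3]{MMWW}. Both $\usturm{p}$ and $\ugw{p}$ are \emph{$p$-metrics} on $\Uw$, that is, their $p$-th powers are metrics. With $S_p(\X)=(X,u_X^p,\mu_X)$, one has
\begin{equation}\label{eq:snow}
\ugw{p}(\X,\Y)^p=\ugw{1}(S_p(\X),S_p(\Y)),\qquad \usturm{p}(\X,\Y)^p=\usturm{1}(S_p(\X),S_p(\Y)).
\end{equation}
Thus most arguments only need $p=1$. We write $\dis(\mu)$ for the double integral in \eqref{eq:ugw} with $p=1$. Coupling $x$ with $[x]_t$ shows that
\begin{equation}\label{eq:quot}
\ugw{1}(\X,\X_t)\le t.
\end{equation}

\section{Structural theorems for finite \texorpdfstring{$p$}{p}}\label{sec:structure}

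\subsection{Sturm's ultrametric Gromov-Wasserstein distance}

To obtain a recursion we must allow balls of unequal mass. For balls $A\subseteq X$ and $B\subseteq Y$, put $w(A,B)=\min(\mu_X(A),\mu_Y(B))$. Call a measure on $A\times B$ a \emph{subcoupling} if its marginals are dominated by $\mu_X$ and $\mu_Y$, and call it \emph{full} if its mass is $w(A,B)$. Define
\[\sigma_p(A,B)=\inf\Big\{\int_{A\times B}u^p\,d\nu\ \Big|\ u\in\Du(A,B),\ \nu\text{ a full subcoupling}\Big\}.\]
In particular, $\sigma_p(X,Y)=\usturm{p}(\X,\Y)^p$.

\begin{theorem}[Structural theorem for $\usturm{p}$]\label{thm:sturm}
Let $\X,\Y\in\Uw$ and $1\le p<\infty$. Let $A\subseteq X$ and $B\subseteq Y$ be balls and put $h=\max(\diam A,\diam B)$. Then $0\le\sigma_p(A,B)\le h^pw(A,B)$. If $h>0$ and $A_i$, $B_j$ denote the $h$-blocks of $A$ and $B$, then
\begin{equation}\label{eq:sturmrec}
\sigma_p(A,B)=\min_\pi\Big\{h^p\Big(w(A,B)-\sum_{(i,j)\in\pi}w(A_i,B_j)\Big)+\sum_{(i,j)\in\pi}\sigma_p(A_i,B_j)\Big\},
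\end{equation}
where $\pi$ ranges over all matchings.
\end{theorem}

\begin{proof}
We start with two observations. First, if $u\in\Du(A,B)$, then $\min(u,h)\in\Du(A,B)$. So we may always assume $u\le h$, which gives the first claim. Second, every subcoupling can be made full by adding a multiple of the product of its two residual marginals.

To prove ``$\le$'', fix $\pi$. For each $(i,j)\in\pi$ choose $u_{ij}\in\Du(A_i,B_j)$ with $u_{ij}\le h$ and a full subcoupling $\nu_{ij}$ on $A_i\times B_j$. Partition $A\sqcup B$ into the sets $A_i\sqcup B_j$, $(i,j)\in\pi$, and the unmatched blocks. Define $u$ as $u_{ij}$ on the former, as the given ultrametric on the latter, and as $h$ between different parts. Then $u\in\Du(A,B)$. Make $\sum_\pi\nu_{ij}$ full. The added mass is $w(A,B)-\sum_\pi w(A_i,B_j)$, and it costs at most $h^p$ per unit. Infimizing over the $u_{ij}$ and $\nu_{ij}$ gives ``$\le$''.

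To prove ``$\ge$'', let $u\in\Du(A,B)$ with $u\le h$ and let $\nu$ be full. Let $\pi$ consist of all $(i,j)$ such that $u<h$ somewhere on $A_i\times B_j$. If $u(x,y)<h$ and $u(x',y')<h$, then the strong triangle inequality shows that $u_X(x,x')<h$ if and only if $u_Y(y,y')<h$. Hence $\pi$ is a matching. Put $c_{ij}=\nu(A_i\times B_j)$. Making the restriction of $\nu$ to $A_i\times B_j$ full, we find
\[\sigma_p(A_i,B_j)\le\int_{A_i\times B_j}u^p\,d\nu+h^p\big(w(A_i,B_j)-c_{ij}\big).\]
Since $u=h$ on $A_i\times B_j$ for $(i,j)\notin\pi$, we also have
\[\int u^p\,d\nu=h^p\Big(w(A,B)-\sum_\pi c_{ij}\Big)+\sum_\pi\int_{A_i\times B_j}u^p\,d\nu.\]
Combining the two displays yields the claim.
\end{proof}

\begin{remark}
The recursion determines $\usturm{p}$ for infinite spaces as well. Stop it, with value $0$, at all pairs with $h\le t$. For $t>0$ this leaves a finite computation. As $\sum_\pi w(A_i,B_j)\le w(A,B)$, induction shows that the error in $\sigma_p(A,B)$ is at most $t^pw(A,B)$.
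\end{remark}

\subsection{The ultrametric Gromov-Wasserstein distance}

Let $\X,\Y\in\Uw$ be finite and let $h>0$ be at least as large as both diameters. Denote their $h$-blocks by $A_i$ and $B_j$, and put
\[\alpha_i=\mu_X(A_i),\qquad\beta_j=\mu_Y(B_j),\qquad w_{ij}=\min(\alpha_i,\beta_j).\]

\begin{lemma}\label{lem:decomp}
Let $\mu\in\mathcal{C}(\mu_X,\mu_Y)$ and $c_{ij}=\mu(A_i\times B_j)$. For $c_{ij}>0$, let $\mu_{ij}$ be the normalized restriction of $\mu$ to the cell $A_i\times B_j$. Then, omitting the cells of mass zero,
\begin{equation}\label{eq:decomp}
\dis(\mu)=h\Big(\sum_i\alpha_i^2+\sum_j\beta_j^2\Big)-\sum_{i,j}c_{ij}^2\big(2h-\dis(\mu_{ij})\big).
\end{equation}
\end{lemma}

\begin{proof}
Consider $(x,y)\in A_i\times B_j$ and $(x',y')\in A_{i'}\times B_{j'}$. If $i\ne i'$ and $j\ne j'$, both distances equal $h$ and the cost is $0$. If exactly one of $i=i'$ and $j=j'$ holds, the cost is $h$. Such pairs have mass $\sum\alpha_i^2+\sum\beta_j^2-2\sum c_{ij}^2$. The pairs within the cell $(i,j)$ contribute $c_{ij}^2\dis(\mu_{ij})$.
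\end{proof}

Retaining only the cells of a matching in \eqref{eq:decomp}, each with the largest possible mass, leads to the following definition.

\begin{definition}[Nested distance]\label{def:nest}
For finite $\X,\Y\in\Uw$ define $N(\X,\Y)$ by recursion on $|X|+|Y|$. If both spaces are single points, set $N(\X,\Y)=0$. Otherwise let $h=\max(\diam X,\diam Y)$ and set
\begin{equation}\label{eq:nest}
N(\X,\Y)=\min_\pi R_h(\pi),\qquad R_h(\pi)=h\Big(\sum_i\alpha_i^2+\sum_j\beta_j^2\Big)-\sum_{(i,j)\in\pi}w_{ij}^2\big(2h-N(\A_i,\B_j)\big).
\end{equation}
For arbitrary $\X,\Y\in\Uw$ put $N(\X,\Y)=\lim_{t\searrow0}N(\X_t,\Y_t)$, and define
\[\unest{p}(\X,\Y)=N(S_p(\X),S_p(\Y))^{1/p}.\]
\end{definition}

\begin{theorem}[Structural theorem for $\ugw{p}$]\label{thm:nest}
The limit in Definition \ref{def:nest} exists. For $1\le p<\infty$, the function $\unest{p}$ is a $p$-metric on $\Uw$, and
\[\ugw{p}(\X,\Y)\le\unest{p}(\X,\Y)\le(5/2)^{1/p}\,\ugw{p}(\X,\Y)\qquad\text{for all }\X,\Y\in\Uw.\]
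\end{theorem}

The proof is given in Appendix \ref{app:nest}. The constant cannot be lowered for this particular metric.

\begin{example}
Let $0<s<1$, $\X=\hat\Delta_2(s)$ and $\Y=\hat\Delta_2(1)$. A bijection shows that $\ugw{1}(\X,\Y)\le1/2$. By \eqref{eq:nest}, the nested distance from $\X$ to a point is $s$, and therefore $N(\X,\Y)=\frac32-\frac14(2-s)=1+\frac s4$. This tends to $\frac52\cdot\frac12$ as $s\to1$.
\end{example}

\begin{remark}
In particular, $(2/5)^{1/p}\unest{p}$ is a lower bound for $\ugw{p}$ that is always within a constant factor of the truth. The lower bounds in \cite[Sec.~4]{MMWW}, by contrast, can vanish on non-isomorphic spaces.
\end{remark}

\subsection{The relation between \texorpdfstring{$\ugw{p}$ and $\usturm{p}$}{the two distances}}

It is shown in \cite[Sec.~3.3]{MMWW} that $\ugw{p}\le2^{1/p}\usturm{p}$. In the other direction, let $D=\max(\diam X,\diam Y)$ and let $v_\delta(\X)\le 1$ be the infimum of all $\eps>0$ such that the points whose open $\eps$-ball has mass at most $\delta$ form a set of mass at most $\eps$. For $0<\delta<1/2$, the same section proves that $\ugw{p}(\X,\Y)<\delta^5$ implies
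\begin{equation}\label{eq:old}
\usturm{p}(\X,\Y)^p\le\big(4\min(v_\delta(\X),v_\delta(\Y))+\delta\big)(2D+54)^p.
\end{equation}
We strengthen this as follows (see Appendix \ref{app:compare} for the proof).

\begin{theorem}\label{thm:compare}
Let $\X,\Y\in\Uw$, $1\le p<\infty$ and $\eps,\delta>0$. Then
\begin{align}
\usturm{p}(\X,\Y)^p&\le\eps^p+\big(|X_\eps|\,D^p\,\ugw{p}(\X,\Y)^p\big)^{1/2},\label{eq:cover}\\
\usturm{p}(\X,\Y)^p&\le\eps^p+\delta^{-1}\ugw{p}(\X,\Y)^p+D^p\mu_X\big(\{x\mid\mu_X([x]_\eps)\le\delta\}\big).\label{eq:modulus}
\end{align}
In particular, $\usturm{p}(\X,\Y)^p\le\big(|X|\,D^p\,\ugw{p}(\X,\Y)^p\big)^{1/2}$ if $X$ is finite.
\end{theorem}

Letting $\eps$ approach $v_\delta(\X)$ in \eqref{eq:modulus}, we see that $\ugw{p}(\X,\Y)^p<\delta^2$ already implies $\usturm{p}(\X,\Y)^p\le(1+D^p)v_\delta(\X)+\delta$. By symmetry this contains \eqref{eq:old}.

\begin{example}[Sharpness]
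For $\X=\hat\Delta_n(1)$ and $\Y=\hat\Delta_{kn}(1)$ with $k\ge2$, Theorem \ref{thm:sturm} gives $\usturm{p}(\X,\Y)^p=1-1/k$. Splitting each point into $k$ parts gives $\ugw{p}(\X,\Y)^p\le(1-1/k)/n$. As $k\to\infty$, this shows that the factor $|X|$ in the last inequality of Theorem \ref{thm:compare} is optimal for every value of $|X|$. Next, take spaces with all nonzero distances $1$ and masses $(1-t,t)$ and $(1-t,t/2,t/2)$, where $0<t<1/2$. Then $\usturm{p}(\X,\Y)^p=t/2$ and $\ugw{p}(\X,\Y)^p\le t^2/2$, so the exponent $1/2$ is optimal too.
\end{example}

\section{Computational aspects}\label{sec:comp}

\subsection{Algorithms}

Both \eqref{eq:sturmrec} and \eqref{eq:nest} are evaluated by the following procedure, started at $(A,B)=(X,Y)$ after passing to $S_p(\X)$ and $S_p(\Y)$.
\begin{enumerate}
\item If $A$ and $B$ are single points, return $0$.
\item Otherwise put $h=\max(\diam A,\diam B)$ and call the procedure on every pair $(A_i,B_j)$ of $h$-blocks.
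\item Find a matching of maximal total weight. The weight of $(i,j)$ is $h\,w(A_i,B_j)-\sigma_1(A_i,B_j)$ in the case of \eqref{eq:sturmrec}. In the case of \eqref{eq:nest} it is $w_{ij}^2(2h-N(\A_i,\B_j))$, with the masses normalized within $A$ and $B$.
\item Return the value of this matching in \eqref{eq:sturmrec} or \eqref{eq:nest}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main} (1) and (2)]
Correctness follows from Theorems \ref{thm:sturm} and \ref{thm:nest}. The calls form a rooted tree in which the children of $(A,B)$ partition $A\times B$ into at least two parts. This tree has $mn$ leaves and hence fewer than $2mn$ vertices. A vertex with $k\times l$ children requires one rectangular assignment problem with nonnegative weights. The Hungarian method solves it with $O(kl\min(k,l))$ additions, subtractions and comparisons \cite{BDM}. The products $kl$ sum to less than $2mn$, and $\min(k,l)\le\min(m,n)$.
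\end{proof}

For dendrograms of bounded degree the same count gives $O(mn)$ operations. The proofs of Theorem \ref{thm:sturm} and Lemma \ref{lem:upper} are constructive. They turn the optimal matchings, in polynomial time, into an optimal pair $(u,\mu)$ for \eqref{eq:sturm} and into a coupling whose cost in \eqref{eq:ugw} is at most $\unest{p}(\X,\Y)$.

\begin{remark}[Bit complexity]\label{rem:bits}
Suppose that all masses and all $p$-th powers of distances are multiples of $1/q$. Then the values of $\sigma_p$ are multiples of $1/q^2$. By induction, the value of $N$ at a pair $(A,B)$ has a denominator dividing
\[q\prod_{A'\subseteq A}(q\mu_X(A'))^2\prod_{B'\subseteq B}(q\mu_Y(B'))^2,\]
where the products run over balls. So for rational input and a fixed integer $p$, both algorithms run in polynomial time in the Turing model. For other rational $p$, replace the $p$-th powers of the distances by rationals within a factor $1+\eps$, preserving all equalities and strict inequalities among them. This changes the $p$-th power of either distance by a factor of at most $1+\eps$. For $\ugw{p}$ this is clear from \eqref{eq:ugw}. For $\usturm{p}$ it follows from \eqref{eq:sturmrec}, in which the coefficient of $h^p$ is nonnegative.
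\end{remark}

\subsection{Hardness of approximation}

An algorithm approximates $\ugw{p}$ within the factor $\rho$ if it returns a number between $\ugw{p}(\X,\Y)$ and $\rho\,\ugw{p}(\X,\Y)$. The next statement, proved in Appendix \ref{app:comp}, contains part (3) of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:hard}
There is an absolute constant $c>1$ such that, for every fixed rational $p\ge1$, it is NP-hard to approximate $\ugw{p}$ within the factor $c^{1/p}$. This holds even if the two spaces have the same cardinality, carry uniform measures, have all nonzero distances in $[1,2]$, and have dendrograms of depth at most three.
\end{theorem}

Together with Theorem \ref{thm:main} (2) and Remark \ref{rem:bits}, this yields the following.

\begin{corollary}\label{cor:threshold}
For rational $p\ge1$, let $\rho(p)$ be the infimum of the factors within which $\ugw{p}$ can be approximated in polynomial time. If $\mathrm{P}\ne\mathrm{NP}$, then
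\[c^{1/p}\le\rho(p)\le(5/2)^{1/p},\]
and hence $\rho(p)=1+\Theta(1/p)$.
\end{corollary}

The exact algorithm of \cite{MMWW} for $p=\infty$ thus appears as the endpoint of this scale. Unless $\mathrm{P}=\mathrm{NP}$, no finite order admits a polynomial time approximation scheme.

\section{Concluding remarks}

The metric $\ugw{p}$ was proposed as a tractable substitute for $\usturm{p}$, but for exact computation it is the harder of the two. We have determined $\rho(p)$ only up to the constant in $1+\Theta(1/p)$. Our value of $c$ is close to $1$, and the sharpness of $5/2$ for the nested distance does not exclude better algorithms. It would also be interesting to know whether the ordinary distance $d_{\mathrm{GW},p}$ admits a constant factor approximation on $\Uw$.

\appendix

\section{Missing details from Section \ref{sec:structure}}\label{app:structure}

\subsection{Proof of Theorem \ref{thm:nest}}\label{app:nest}

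Until the last step of the proof, all spaces are finite. The function $N$ is symmetric and invariant under isomorphisms. Induction and the empty matching show that
\begin{equation}\label{eq:bound}
0\le N(\X,\Y)\le2\max(\diam X,\diam Y).
\end{equation}
Moreover, \eqref{eq:nest} holds for \emph{every} $h>0$ that is at least as large as both diameters. Indeed, if $h$ exceeds both, then each space is a single block, and the two possible matchings have the values $2h$ and $N(\X,\Y)\le 2h$. By \eqref{eq:bound}, every factor $2h-N(\A_i,\B_j)$ in \eqref{eq:nest} is nonnegative.

\begin{lemma}\label{lem:upper}
There is a coupling $\mu\in\mathcal{C}(\mu_X,\mu_Y)$ with $\dis(\mu)\le N(\X,\Y)$.
\end{lemma}

\begin{proof}
We use induction on $|X|+|Y|$, the case of two single points being trivial. Let $h$ be the larger diameter and let $\pi$ be optimal in \eqref{eq:nest}. For $(i,j)\in\pi$ choose $\nu_{ij}\in\mathcal{C}(\mu_{A_i},\mu_{B_j})$ with $\dis(\nu_{ij})\le N(\A_i,\B_j)$. Then $\sum_\pi w_{ij}\nu_{ij}$ is a subcoupling. Complete it to a coupling $\mu$.

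For $(i,j)\in\pi$, the subcoupling already exhausts $A_i$ or $B_j$, so no mass is added to that cell. Thus $c_{ij}=w_{ij}$ and $\mu_{ij}=\nu_{ij}$. For all other cells we have $2h-\dis(\mu_{ij})\ge0$. Now \eqref{eq:decomp} gives $\dis(\mu)\le R_h(\pi)$.
\end{proof}

\begin{lemma}[Triangle inequality]\label{lem:triangle}
We have $N(\X,\Z)\le N(\X,\Y)+N(\Y,\Z)$.
\end{lemma}

\begin{proof}
We use induction on $|X|+|Y|+|Z|$. Let $h$ be the largest of the three diameters; we may assume $h>0$. Let $A_i,B_j,C_k$ be the $h$-blocks, with masses $\alpha_i,\beta_j,\gamma_k$. At least one space has two or more blocks, so the induction hypothesis applies to every triple of blocks. Abbreviate $N_{ij}=N(\A_i,\B_j)$ and $g_{ij}=\min(\alpha_i,\beta_j)^2(2h-N_{ij})$, and similarly for the index pairs $jk$ and $ik$.

Let $\pi$ and $\pi'$ be optimal for $(\X,\Y)$ and $(\Y,\Z)$. Their composition $\pi''$ is a matching, and by \eqref{eq:nest} it suffices to show that
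\[\sum_{\pi}g_{ij}+\sum_{\pi'}g_{jk}\le2h\sum_j\beta_j^2+\sum_{\pi''}g_{ik}.\]
We verify this for each $j$ separately. If $j$ occurs in at most one of $\pi$ and $\pi'$, it contributes at most $2h\beta_j^2$ to the left side. Otherwise $(i,j)\in\pi$ and $(j,k)\in\pi'$ for some $i$ and $k$. Put $P=\min(\alpha_i,\beta_j)^2$ and $Q=\min(\beta_j,\gamma_k)^2$. By symmetry we may assume $P\le Q$, so that $P\le\min(\alpha_i,\gamma_k)^2$. Then
\[g_{ij}+g_{jk}\le P(2h-N_{ij}-N_{jk})+2hQ\le P(2h-N_{ik})+2h\beta_j^2\le g_{ik}+2h\beta_j^2.\qedhere\]
\end{proof}

The next lemma controls the effect of renormalization. It is essential that its constant does not depend on the depth of the dendrogram.

\begin{lemma}[Stability]\label{lem:stable}
Let $\rho$ be a probability measure on $X$ with $\mu_X\ge(1-t)\rho$, where $0\le t<1$, and let $\X'=(\supp\rho,u_X,\rho)$. Then $N(\X,\X')\le2t\diam X$.
\end{lemma}

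\begin{proof}
We use induction on $|X|$, the case $|X|=1$ being trivial. Put $h=\diam X$ and $\lambda=1-t$. Let $A_i$ be the $h$-blocks of $X$, and write $\alpha_i=\mu_X(A_i)$ and $\rho_i=\rho(A_i)$. Whenever $\rho_i>0$, match $A_i$ with the block $A_i\cap\supp\rho$ of $\X'$. Since $\mu_{A_i}\ge(\lambda\rho_i/\alpha_i)\cdot\rho|_{A_i}/\rho_i$, the nested distance between these two normalized blocks is at most $2h(1-\lambda\rho_i/\alpha_i)$ by induction. Hence
\[N(\X,\X')\le h\sum_iT_i,\qquad T_i=|\alpha_i^2-\rho_i^2|+2\min(\alpha_i,\rho_i)^2\Big(1-\frac{\lambda\rho_i}{\alpha_i}\Big).\]

Let $d_i=|\alpha_i-\rho_i|$ and $I=\{i\mid\alpha_i>\rho_i\}$. For $i\in I$ we have $\rho_i^3/\alpha_i\ge\rho_i^2-\rho_id_i$, and therefore
\[T_i\le d_i^2+2\rho_id_i+2\rho_i^2-2\lambda(\rho_i^2-\rho_id_i)\le d_i^2+4\rho_id_i+2t\rho_i^2.\]
For $i\notin I$ we have $d_i\le t\rho_i$ and
\[T_i=\rho_i^2+\alpha_i^2-2\lambda\rho_i\alpha_i=d_i^2+2t\rho_i\alpha_i.\]

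Put $r=\sum_{i\in I}\rho_i$ and $d=\sum_{i\in I}d_i=\sum_{i\notin I}d_i$. Then $d\le t(1-r)$ and $\sum_{i\notin I}\alpha_i=1-r-d$. For nonnegative numbers, a sum of products is at most the product of the sums. Thus
\begin{align*}
\sum_iT_i&\le\big(d^2+4rd+2tr^2\big)+\big(d^2+2t(1-r)(1-r-d)\big)\\
&=2d\big(d-t(1-r)\big)+4rd+2tr^2+2t(1-r)^2\\
&\le2t\big(2r(1-r)+r^2+(1-r)^2\big)=2t.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:lower}
For every $\mu\in\mathcal{C}(\mu_X,\mu_Y)$ we have $N(\X,\Y)\le\frac52\dis(\mu)$.
\end{lemma}

\begin{proof}
We use induction on $|X|+|Y|$ and may assume that $h=\max(\diam X,\diam Y)>0$. In the notation of Lemma \ref{lem:decomp},
\begin{equation}\label{eq:L}
\dis(\mu)=hL+\sum_{i,j}c_{ij}^2\dis(\mu_{ij}),\qquad L=\sum_i\Big(\alpha_i^2-\sum_jc_{ij}^2\Big)+\sum_j\Big(\beta_j^2-\sum_ic_{ij}^2\Big).
\end{equation}

\emph{Step 1: A greedy matching.} Go through the cells of positive mass in order of non-increasing mass. Select a cell if it shares neither its row nor its column with a cell selected earlier. This produces a matching $\pi$. For $(i,j)\in\pi$ put $e_{ij}=\alpha_i-c_{ij}$ and $f_{ij}=\beta_j-c_{ij}$.

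Every unselected cell of positive mass shares a row or a column with a selected cell of at least the same mass; charge it to one such cell. The cells charged to $(i,j)$ within row $i$ have total mass at most $e_{ij}$, and each has mass at most $\min(c_{ij},e_{ij})$. The same holds for column $j$ with $f_{ij}$. Consequently,
\begin{equation}\label{eq:charge}
\sum_{(i,j)\notin\pi}c_{ij}^2\le\sum_{\pi}\big(e_{ij}\min(c_{ij},e_{ij})+f_{ij}\min(c_{ij},f_{ij})\big).
\end{equation}
For $(i,j)\in\pi$, the term of row $i$ in $L$ is at least $\alpha_i^2-c_{ij}^2-e_{ij}^2=2c_{ij}e_{ij}$, and likewise for column $j$. All terms of $L$ are nonnegative, so
\begin{equation}\label{eq:Llower}
L\ge2\sum_\pi c_{ij}(e_{ij}+f_{ij}).
\end{equation}

\emph{Step 2: The matched cells.} Let $(i,j)\in\pi$. Let $\A'$ and $\B'$ be the spaces given by the two marginals $\rho$ and $\rho'$ of $\mu_{ij}$ on their supports. By induction, $N(\A',\B')\le\frac52\dis(\mu_{ij})$. Furthermore, $\mu_{A_i}\ge(c_{ij}/\alpha_i)\rho$ and $\mu_{B_j}\ge(c_{ij}/\beta_j)\rho'$. Lemmas \ref{lem:triangle} and \ref{lem:stable} now give
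\begin{equation}\label{eq:cell}
N(\A_i,\B_j)\le\frac52\dis(\mu_{ij})+2h\Big(\frac{e_{ij}}{c_{ij}+e_{ij}}+\frac{f_{ij}}{c_{ij}+f_{ij}}\Big).
\end{equation}

\emph{Step 3: Summation.} Since $w_{ij}\ge c_{ij}$ and $2h-N(\A_i,\B_j)\ge0$, we may replace $w_{ij}$ by $c_{ij}$ in $R_h(\pi)$ and obtain
\[N(\X,\Y)\le hL+2h\sum_{(i,j)\notin\pi}c_{ij}^2+\sum_\pi c_{ij}^2N(\A_i,\B_j).\]
Inserting \eqref{eq:charge} and \eqref{eq:cell} yields
\[N(\X,\Y)\le hL+h\sum_\pi\big(\psi(c_{ij},e_{ij})+\psi(c_{ij},f_{ij})\big)+\frac52\sum_\pi c_{ij}^2\dis(\mu_{ij}),\]
where $\psi(a,e)=2e\min(a,e)+2a^2e/(a+e)$. With $x=e/a$ we have
\[\psi(a,e)=ae\Big(2\min(1,x)+\frac2{1+x}\Big)\le3ae.\]
The last inequality is clear for $x\ge1$, and for $0\le x\le1$ it is equivalent to $(2x+1)(x-1)\le0$. By \eqref{eq:Llower}, the sum of the $\psi$-terms is thus at most $\frac32L$. Comparison with \eqref{eq:L} concludes the proof.
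\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nest}]
By \eqref{eq:snow} we may assume $p=1$. For finite spaces, the claim follows from Lemmas \ref{lem:upper}, \ref{lem:triangle} and \ref{lem:lower}. For arbitrary $\X\in\Uw$, Lemma \ref{lem:lower} and \eqref{eq:quot} give $N(\X_s,\X_t)\le\frac52(s+t)$. By Lemma \ref{lem:triangle}, $N(\X_t,\Y_t)$ therefore converges as $t\searrow0$. By \eqref{eq:quot}, $\ugw{1}(\X_t,\Y_t)$ converges to $\ugw{1}(\X,\Y)$. Hence the triangle inequality and the two-sided estimate pass to the limit. The latter shows that $N(\X,\Y)=0$ if and only if $\X\cong_w\Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:compare}}\label{app:compare}

By \eqref{eq:snow} we may again assume $p=1$.

\emph{Step 1: Finite spaces.} Let $X=\{x_1,\dots,x_m\}$ and $Y$ be finite, with the masses $a_k=\mu_X(x_k)$ in non-increasing order. Fix $\mu\in\mathcal{C}(\mu_X,\mu_Y)$. Draw $y_1,\dots,y_m\in Y$ independently, $y_k$ with law $\mu(x_k,\cdot)/a_k$. Put $r_1=0$ and
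\[r_k=\max_{l<k}\Lambda_\infty\big(u_X(x_k,x_l),u_Y(y_k,y_l)\big),\qquad u(x,y)=\min_k\max\big(u_X(x,x_k),r_k,u_Y(y_k,y)\big).\]
This is the gluing used in \cite{Zar05,MMWW}, with a separate tolerance $r_k$ for each pair $(x_k,y_k)$.

We check that $u$ defines an element of $\Du(X,Y)$. Clearly $u(x,y)\le\max(u_X(x,x'),u(x',y))$. Let $k$ and $l$ attain the minima in $u(x,y)$ and $u(x',y)$, and let $M$ be the larger of these two values. Then $u_Y(y_k,y_l)\le M$. Since $a\le\max(b,\Lambda_\infty(a,b))$ for all $a,b\ge0$, we get
\[u_X(x_k,x_l)\le\max\big(u_Y(y_k,y_l),r_k,r_l\big)\le M,\]
and hence $u_X(x,x')\le M$. The two remaining inequalities follow by exchanging the roles of $X$ and $Y$.

Put $q_k=\sum_yu(x_k,y)\mu(x_k,y)/a_k\in[0,D]$, so that $\int u\,d\mu=\sum_ka_kq_k$. We have $u(x_k,y)\le r_k+u_Y(y_k,y)$, and $a_k^2\le a_ka_l$ for $l<k$. Therefore
\[\mathbb{E}\sum_ka_k^2q_k\le\sum_{l<k}a_ka_l\,\mathbb{E}\,\Lambda_\infty\big(u_X(x_k,x_l),u_Y(y_k,y_l)\big)+\sum_k\sum_{y,y'}\mu(x_k,y)\mu(x_k,y')u_Y(y,y').\]
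The first sum is half the contribution of the pairs with $x\ne x'$ to $\dis(\mu)$. The second is the contribution of the pairs with $x=x'$. So some outcome satisfies $\sum_ka_k^2q_k\le\dis(\mu)$. For this outcome, the Cauchy-Schwarz inequality and a split of the sum at $a_k=\delta$ give
\[\sum_ka_kq_k\le\big(mD\dis(\mu)\big)^{1/2}\qquad\text{and}\qquad\sum_ka_kq_k\le\frac{\dis(\mu)}\delta+D\sum_{a_k\le\delta}a_k.\]
Both right hand sides are thus upper bounds for $\usturm{1}(\X,\Y)$, for every coupling $\mu$.

\emph{Step 2: Compact spaces.} We apply Step 1 to $\X_\eps$ and $\Y_\eps$. Passing to the quotients replaces all distances up to $\eps$ by $0$, which does not increase $\Lambda_\infty$. Pushing couplings forward therefore gives $\ugw{1}(\X_\eps,\Y_\eps)\le\ugw{1}(\X,\Y)$.

Next, any $u\in\Du(X_\eps,Y_\eps)$ induces $u'\in\Du(X,Y)$ through $u'(x,y)=\max(\eps,u([x]_\eps,[y]_\eps))$. This follows from
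\[u([x]_\eps,[x']_\eps)\le u_X(x,x')\le\max\big(\eps,u([x]_\eps,[x']_\eps)\big)\]
and the analogous inequalities in $Y$. Every coupling of the quotients lifts to a coupling of $\mu_X$ and $\mu_Y$, by using product measures on pairs of balls. Hence $\usturm{1}(\X,\Y)\le\eps+\usturm{1}(\X_\eps,\Y_\eps)$. This proves \eqref{eq:cover} and \eqref{eq:modulus}. The last claim of the theorem follows as $\eps\searrow0$. \qed

\section{Missing details from Section \ref{sec:comp}}\label{app:comp}

\subsection{Proof of Theorem \ref{thm:hard}}

For a graph $G=(V,E)$ and $S\subseteq V$, let $\cut(S)$ be the number of edges leaving $S$, and let $\mc(G)=\max_S\cut(S)$. We use the APX-hardness of the maximum cut problem on cubic graphs in its gap form \cite{AK00,ALMSS,BK99}:

\begin{quote}
There is $\gamma\in(0,1]$ such that, given a $3$-regular graph $G$ with $n$ vertices and an integer $0\le k\le3n/2$, it is NP-hard to distinguish $\mc(G)\ge k$ from $\mc(G)\le k-\gamma n$.
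\end{quote}

(A graph of maximum degree three can be made $3$-regular by attaching, through bridges, copies of $K_4$ with one subdivided edge. This shifts $\mc$ by a known amount.) Replacing $G$ by two disjoint copies and doubling $k$, we may assume that some maximum cut has $|S|=n/2$: take a maximum cut in one copy and its complement in the other.

\subsubsection{A labeled problem}
Fix a rational $\eta\in(0,1]$. Choose distinct rationals $\ell_e$ ($e\in E$), $s$ and $r$ of polynomial size with $1\le\ell_e<s<r\le1+\eta$.

Let $\bar X=\{(v,e)\in V\times E\mid v\in e\}$, each element having weight $1$. Let $\bar Y=E\sqcup Z$ with $|Z|=n/2$, where the elements of $E$ have weight $1$ and those of $Z$ have weight $3$. Both total weights equal $3n$. Define labels by
\[\bar u_X\big((v,e),(v',e')\big)=\begin{cases}r,&v\ne v',\\ s,&v=v',\ e\ne e',\\ \ell_e,&v=v',\ e=e',\end{cases}\qquad
\bar u_Y(y,y')=\begin{cases}r,&y\ne y',\\ s,&y=y'\in Z,\\ \ell_e,&y=y'=e\in E.\end{cases}\]
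A \emph{plan} is a nonnegative function $\nu$ on $\bar X\times\bar Y$ whose marginals are these weights. Its cost is
\[H(\nu)=\sum\nu(x,y)\,\nu(x',y')\,\mathbf 1\big[\bar u_X(x,x')\ne\bar u_Y(y,y')\big].\]

\begin{lemma}\label{lem:gadget}
We have $\min_\nu H(\nu)=\frac{21}4n-\frac12\mc(G)$.
\end{lemma}

\begin{proof}
For any two labels $a$ and $b$,
\[\mathbf 1[a\ne b]=\mathbf 1[a\ne r]+\mathbf 1[b\ne r]-\mathbf 1[a\ne r,\,b\ne r]-\mathbf 1[a=b\ne r].\]
The first two terms contribute $9n$ and $\frac32n+\frac92n=6n$ to $H(\nu)$. Write $W_{vy}=\sum_{e\ni v}\nu((v,e),y)$. The last two terms vanish unless both pairs involve the same $v$ and the same $y$. We obtain
\begin{equation}\label{eq:H}
H(\nu)=15n-\sum_{v\in V,\,z\in Z}\Big(2W_{vz}^2-\sum_{e\ni v}\nu((v,e),z)^2\Big)-\sum_{v\in V,\,e\in E}W_{ve}^2-\sum_{(v,e)\in\bar X}\nu((v,e),e)^2.
\end{equation}
We will also use that exactly $\frac12(3|S|+\cut(S))$ edges meet a set $S\subseteq V$.

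\emph{Upper bound.} Let $S$ be a maximum cut with $|S|=n/2$. Fix a bijection from $V\setminus S$ to $Z$, and send the three elements $(v,e)$ of each $v\notin S$ to the image of $v$. For each edge $e$ meeting $S$, choose an endpoint $v\in S$ and send $(v,e)$ to $e$. Extend this to a bijection between the $3n/2$ elements $(v,e)$ with $v\in S$ and the set $E$. The three sums in \eqref{eq:H} then equal $\frac{15}2n$, $\frac32n$ and $\frac34n+\frac12\mc(G)$. So $H(\nu)=\frac{21}4n-\frac12\mc(G)$.

\emph{Lower bound.} Let $\nu$ be any plan. Put $t_v=\sum_{e\in E}W_{ve}\in[0,3]$, so that $\sum_vt_v=3n/2$. Put $\tau_v=\min(t_v,3-t_v)$, so that $t_v(3-t_v)\ge\frac32\tau_v$. By the Cauchy-Schwarz inequality, $\sum_{e\ni v}\nu((v,e),z)^2\ge W_{vz}^2/3$. Hence the first sum in \eqref{eq:H} is at most
\[\frac53\sum_v(3-t_v)^2=\sum_v\Big(5(3-t_v)-\frac53t_v(3-t_v)\Big)\le\frac{15}2n-\frac52\sum_v\tau_v.\]
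Since $W_{ve}\le1$, the second sum is at most $\frac32n$.

For the third sum, let $S=\{v\mid t_v>3/2\}$. Each edge meeting $S$ contributes at most $1$. All other edges together contribute at most $\sum_{v\notin S}t_v=\sum_{v\notin S}\tau_v$. Moreover, $3|S|=\sum_{v\in S}(t_v+\tau_v)\le\frac32n+\sum_{v\in S}\tau_v$. So the third sum is at most
\[\frac{3|S|+\cut(S)}2+\sum_{v\notin S}\tau_v\le\frac34n+\frac12\mc(G)+\sum_v\tau_v.\]
Altogether, $H(\nu)\ge\frac{21}4n-\frac12\mc(G)+\frac32\sum_v\tau_v$.
\end{proof}

\subsubsection{From labels to ultrametrics}
Let $K=\lceil48/\gamma\rceil$. Form $X$ and $Y$ from $\bar X$ and $\bar Y$ by replacing each element of weight $a$ with $aK$ points. Define the distance between two distinct points as the label of the elements they come from. Since $\ell_e<s<r$, this gives ultrametrics whose dendrograms have depth at most three. Both spaces have $3nK$ points. Let $\X$ and $\Y$ denote them with the uniform measures.

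A coupling $\mu\in\mathcal{C}(\mu_X,\mu_Y)$ projects, after multiplication by $3n$, to a plan $\nu$, and every plan arises in this way. Distances and labels agree unless $x=x'$ or $y=y'$, an event of $\mu\otimes\mu$-measure at most $2/(3nK)$. Therefore
\[\Big|9n^2\,(\mu\otimes\mu)\big(u_X(x,x')\ne u_Y(y,y')\big)-H(\nu)\Big|\le\frac{6n}K\le\frac{\gamma n}8.\]
Whenever the two distances differ, $\Lambda_\infty$ takes a value in $[1,1+\eta]$. With $H_0=\frac{21}4n-\frac k2$, Lemma \ref{lem:gadget} now yields
\begin{align*}
\mc(G)\ge k\quad&\Longrightarrow\quad 9n^2\,\ugw{p}(\X,\Y)^p\le(1+\eta)^p\big(H_0+\tfrac18\gamma n\big),\\
\mc(G)\le k-\gamma n\quad&\Longrightarrow\quad 9n^2\,\ugw{p}(\X,\Y)^p\ge H_0+\tfrac38\gamma n.
\end{align*}
Since $0<H_0+\frac18\gamma n<6n$, the second bound exceeds the first by a factor of at least $(1+\gamma/24)(1+\eta)^{-p}$. Put $c=1+\gamma/48$, which does not depend on $p$. Choose $\eta=\eta(p)$ so small that this factor is larger than $c$. Then an approximation of $\ugw{p}(\X,\Y)$ within $c^{1/p}$ distinguishes the two cases. The construction takes polynomial time, and the theorem follows. \qed

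\end{document}
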